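# Diffusion of a rotator driven by a sticky layer: a Fokker–Planck limit and its sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the action of a free rotator kicked with strength $\epsilon$ by a bounded stationary noise made of independent blocks of random length $\tau$. Such a noise models a chaotic layer whose orbits stick to islands. We prove that, if $E[\tau^{3/2}\log\tau]<\infty$ and the noise is non-degenerate, the distribution of the action obeys a Fokker–Planck equation in the time $\epsilon^2n$. The diffusion coefficient is half the spectral density of the noise. The correlations need not be summable, the coefficient may be unbounded, and no resonance is excluded. The exponent $3/2$ is sharp: whenever $n^{3/2}P(\tau\ge n)$ is unbounded, there is an uncorrelated noise with these block lengths for which the Fokker–Planck description fails.

## I. Introduction

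A chaotic layer that is weakly coupled to an integrable degree of freedom makes the action of the latter wander [1]. In Celestial Mechanics and Accelerator Physics this transport is usually described by a Fokker–Planck (F-P) equation, whose coefficient is read from the power spectrum of the chaotic signal.

Mestre, Bazzani, Cincotta and Giordano [2] tested this description on a rotator coupled to a standard map (SM). They computed the coefficient from the skew system

$$I_{n+1}=I_n+\epsilon\,\mathrm{Im}(z_ne^{i\theta_n}),\qquad \theta_{n+1}=\theta_n+I_{n+1}\pmod{2\pi},\tag{1}$$

where $z_n=-e^{i\psi_n}$ and $\psi_n$ is the angle of the SM. Their basis was an averaging theorem [3–5] that excludes resonant actions and requires a $\varphi$-mixing noise with $n^6\varphi(n)\to0$. For a thick layer their simulations followed the F-P equation in the slow time $L=\epsilon^2n$. For a thin layer the distribution lagged behind. They attributed the lag to the slow decay of correlations and conjectured a time law $L=\epsilon^2n^\alpha$, with $\alpha<1$ and $\alpha\to1$ as $\epsilon\to0$.

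Correlations decay slowly because orbits stick to islands. The standard model of this effect is a Markov chain on a tree [6], with return times satisfying $P(\tau>n)\sim n^{-\beta}$. Numerical studies give $\beta\approx1.57$ [7]. Correlations then decay like $n^{1-\beta}$ and are not summable.

The rigorous diffusion limits known to us do not reach this regime. Refs. [8,9] treat more general cylinder maps, but with independent or finite-state Markov kicks. Ref. [10] treats the Vlasov equation in a field that decorrelates in a short time. For fast–slow systems without a fast rotation, homogenization holds in the optimal range $\beta>2$ [11], and the limit is superdiffusive for $\beta<2$ [12]. For renewal noise with infinite correlation time, the second-order closure fails in a solvable dissipative model [13].

Two earlier results do allow long memory. Ref. [14] proves a central limit theorem for $\sum z_ne^{inI}$ at almost every *fixed* $I$, with no mixing rate. Ref. [15] obtains a diffusion for an oscillator driven by a Gaussian noise whose spectrum is singular at zero frequency. Neither covers a sticky signal that stays in resonance with the rotator and traps it.

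In this paper we prove the F-P limit for (1) when $\beta>3/2$, and we show that it can fail for every $\beta<3/2$. Thus the threshold for a rotator is $3/2$, instead of the value $2$ of the central limit theorem. Above the threshold we obtain a stronger form of the conjectured limit $\alpha\to1$. Below it, the autocorrelation function no longer determines the transport.

Our results concern the skew system (1) with regenerative noise. We do not prove that the SM produces such a noise, and we do not treat the back coupling of Ref. [2].

Sec. II states the averaging theorem and Sec. III gives an example. Sec. IV introduces the method. Secs. V and VI treat the two sides of the threshold, and Sec. VII concludes. Three lemmas are proved in the appendices.

## II. An averaging theorem for regenerative noise

A *word* is a finite sequence $a=(a_0,\dots,a_{\ell-1})$ of complex numbers with $|a_j|\le1$. Its length is $|a|=\ell$. Let $G_a$ be the map of the cylinder $\mathcal C=\mathbb R\times\mathbb T$, $\mathbb T=\mathbb R/2\pi\mathbb Z$, given by $\ell$ steps of (1) with $z_j=a_j$. It preserves the measure $dI\,d\theta/2\pi$ and commutes with $I\mapsto I+2\pi$. Put

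$$S_a(I)=\sum_{j<\ell}a_je^{ijI}.$$

Let $B$ be a random word, called a *block*, whose length $\tau\ge1$ has finite mean $m$. The noise $(z_n)$ is the stationary version of a concatenation of independent copies of $B$. It is independent of $(I_0,\theta_0)$. Every function, bounded by one, of a stationary irreducible Markov chain on a countable set has this form, the blocks being the excursions from a fixed state.

A word is *admissible* if it is a finite concatenation of words in the topological support of the law of $B$. We make two hypotheses.

- **(H1)** $E[\tau^{3/2}\log\tau]<\infty$.
- **(H2)** For every $I$ there are admissible words $a,b$ of equal length with $S_a(I)\ne S_b(I)$.

The second one excludes degenerate signals such as periodic ones. It holds, for instance, if two admissible words differ in exactly one letter.

Let $\gamma(I)=E\,e^{i\tau I}$. Outside the discrete set $\{\gamma=1\}$ define

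$$c=\frac{E S_B}{1-\gamma},\qquad Y_B=S_B+c\,(e^{i\tau I}-1),\qquad \mathcal D(I)=\frac{E|Y_B|^2}{2m}.\tag{2}$$

By Parseval's identity, $\mathcal D$ is locally integrable outside that set.

**Lemma 1.** *For almost every $I$,*

$$\mathcal D(I)=\lim_{N\to\infty}\frac1{2N}E\Big|\sum_{n<N}z_ne^{inI}\Big|^2 .\tag{3}$$

*Under (H2), $\mathcal D$ is bounded below by a positive constant.*

The proof is in Appendix A. By (3), $\mathcal D$ is half the spectral density of the noise. It is the limit of the semi-numerical coefficient of Ref. [2], averaged over $\theta_0$.

The form $\frac12\int\mathcal D\,u'^2\,dI$, on the functions $u\in H^1(\mathbb R)$ for which it is finite, is therefore a densely defined closed Dirichlet form. Let $A$ be its generator. The solution of the F-P equation

$$\frac{\partial\rho}{\partial L}=\frac12\frac{\partial}{\partial I}\Big(\mathcal D(I)\frac{\partial\rho}{\partial I}\Big),\qquad \rho(\cdot,0)=f,\tag{4}$$

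is by definition $e^{LA}f$.

**Theorem 1.** *Assume (H1) and (H2). Let $(I_0,\theta_0)$ have an absolutely continuous law, let $f$ be the density of $I_0$, and let $\epsilon\to0$.*

*(a) If $\theta_0$ is uniform and independent of $I_0$, the density of $(I_n,\theta_n)$ at $n=\lfloor L/\epsilon^2\rfloor$ converges to $e^{LA}f$ in $L^1(\mathcal C)$, uniformly for bounded $L$. The finite-dimensional distributions of $I_{\lfloor L/\epsilon^2\rfloor}$ converge to those of the diffusion generated by $A$.*

*(b) In general, $I_{\lfloor L/\epsilon^2\rfloor}$ converges in law to the probability density $e^{LA}f$.*

## III. An example with a free rotator perturbed by a sticky noise

Consider an orbit that circles an island with frequency $\nu$ for a random time and then loses its phase:

$$B_k=e^{i(\phi-k\nu)},\qquad 0\le k<\tau .$$

Here $\phi$ is uniform and independent of $\tau$. Assume $P(\tau=1)>0$, which gives (H2), and $P(\tau>n)\asymp n^{-\beta}$ with $3/2<\beta<2$. Then $c=0$, and

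$$E[z_n\bar z_0]=e^{-in\nu}\,\frac{E(\tau-n)_+}{m},\qquad 
\mathcal D(I)=\frac{E\sin^2\big(\tau(I-\nu)/2\big)}{2m\sin^2\big((I-\nu)/2\big)} .$$

The correlation has size $n^{1-\beta}$, and $\mathcal D\asymp|I-\nu|^{\beta-2}$ near $\nu$. The mixing hypothesis quoted in Ref. [2] fails, but Theorem 1 applies, also to distributions that cross the infinite peak.

Now take any noise covered by Theorem 1(a), with $f\in L^2$. Suppose that a law $L=\epsilon^2n^{\alpha(\epsilon)}$, $\alpha\le1$, fits the distribution at $n=\lfloor\epsilon^{-2}\rfloor$ with an $L^1$ error tending to zero. The map $L\mapsto e^{LA}f$ is continuous, and it is injective because $A$ has trivial kernel. Hence $n^{\alpha-1}\to1$, that is,

$$(1-\alpha)\log(1/\epsilon)\to0 .$$

For these noises, a time lag can only be an effect of finite $\epsilon$.

## IV. An energy method for slowly mixing systems

We write $\langle g,h\rangle=\int_{\mathcal C}gh$, and $\|\cdot\|$ for the norm of $L^2(\mathcal C)$. Functions of $I$ are regarded as functions on $\mathcal C$. We write $|\cdot|_2$ for the $L^2$ norm on one period $\mathcal C_0=[0,2\pi)\times\mathbb T$. Throughout, $\epsilon\le1/2$ and $\delta=\sqrt\epsilon$.

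A block longer than $1/\delta$ can trap the rotator, so perturbation theory does not apply to it. We use instead bounds that hold for every word.

**Lemma 2.** *Let $|a|=\ell$, and let $\Delta=I\circ G_a-I$, so that $|\Delta|\le\epsilon\ell$. With an absolute constant $C$:*

*(i) $\big|\min(|\Delta|,1/\ell)\big|_2\le C\epsilon\ell^{1/2}$;*

*(ii) $|\Delta|_2\le C(\epsilon\ell^{1/2}+\epsilon^{5/4}\ell)$;*

*(iii) $|\Delta-\epsilon\,\mathrm{Im}(S_ae^{i\theta})|_2\le C\epsilon^2\ell^{5/2}$;*

*(iv) for $h\ge12/\ell$, the set $\{|\Delta|>h\}\cap\mathcal C_0$ has measure at most $C\epsilon^2\ell^{3/2}h^{-3/2}$.*

The proof is in Appendix B. Summing (iv) over dyadic $h$ between $12/\ell$ and $\ell$ gives

$$\int_{\mathcal C_0\cap\{|\Delta|>12/\ell\}}|\Delta|^{3/2}\le C\epsilon^2\ell^{3/2}\log(2\ell).\tag{5}$$

The second tool says that an almost invariant function is close to a regular function of the action. By (H2), fix admissible words $a^\circ,b^\circ$ of a common length $\ell_0$ with $S_{a^\circ}\not\equiv S_{b^\circ}$. Let

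$$Z=\{I:\ (S_{b^\circ}-S_{a^\circ})(1-e^{i\ell_0I})=0\}.$$

This set is finite modulo $2\pi$. It contains $\{\gamma=1\}$, because $\ell_0$ is a sum of possible values of $\tau$.

**Lemma 3.** *Let $\mathcal K\subset\mathbb R\setminus Z$ be compact. There are neighborhoods of $a^\circ,b^\circ$ and a constant $C$ with the following property. If $\epsilon$ is small, $a,b$ lie in these neighborhoods, and $w\in L^2$ is supported in $\mathcal K\times\mathbb T$, then $w=v(I)+r$, where $v$ is supported within $3\delta$ of $\mathcal K$ and*

$$\|v'\|+\delta^{-1}\|r\|\le C\epsilon^{-1}\big(\|w\circ G_a-w\|+\|w\circ G_b-w\|\big).$$

The proof is in Appendix C.

We apply these tools to a resolvent. Let $y_n$ be the possibly empty word emitted since the last renewal. It is a Markov chain with stationary law

$$\int g\,d\pi=\frac1m\,E\sum_{k<\tau}g(B_0,\dots,B_{k-1}).$$

The density of $(y_n,I_n,\theta_n)$ with respect to $\pi\otimes dI\,d\theta/2\pi$ evolves by the operator

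$$(\mathcal Ph)(y\zeta,\cdot)=h(y,\cdot)\circ G_\zeta^{-1},\qquad 
(\mathcal Ph)(\emptyset,\cdot)=E\big[h(B^-,\cdot)\circ G_{B_{\tau-1}}^{-1}\big],$$

where $\zeta$ is a letter and $B^-$ is $B$ without its last letter. By Jensen's inequality, $\mathcal P$ is a contraction in every $L^p$.

Fix a probability density $f\in C_c^\infty(\mathbb R)$. Put

$$q=(1+\epsilon^2)^{-1},\qquad H_\epsilon=(1-q)\sum_{n\ge0}q^n\mathcal P^nf,\qquad \rho_\epsilon=H_\epsilon(\emptyset,\cdot).$$

Let $y[j]$ denote the last $j$ letters of $y$. Iterating $H_\epsilon=(1-q)f+q\mathcal PH_\epsilon$ gives

$$H_\epsilon(y,\cdot)=q^{|y|}\rho_\epsilon\circ G_y^{-1}+(1-q)\sum_{j<|y|}q^jf\circ G_{y[j]}^{-1},\tag{6}$$

$$\rho_\epsilon=E\big[q^\tau\rho_\epsilon\circ G_B^{-1}\big]+F_\epsilon,\qquad F_\epsilon=(1-q)E\sum_{j<\tau}q^jf\circ G_{B[j]}^{-1}.\tag{7}$$

It follows that $\rho_\epsilon$ is a probability density, with $\|\rho_\epsilon\|_{L^p}\le\|f\|_{L^p}$ for all $p$. Also $\|F_\epsilon\|\le m\epsilon^2\|f\|$, and $\epsilon^{-2}F_\epsilon\to mf$ in $L^2$ by dominated convergence. Pairing (7) with $\rho_\epsilon$ gives the energy inequality

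$$E\big[q^\tau\|\rho_\epsilon\circ G_B-\rho_\epsilon\|^2\big]\le2m\epsilon^2\|f\|^2.\tag{8}$$

Formulas (6)–(8) use neither (H1) nor (H2).

## V. Moderately sticky layer

In this section we prove Theorem 1. Constants may depend on the noise, on $f$ and on the test functions, but not on $\epsilon$. We pass to subsequences without changing notation.

*Step 1: compactness.* Apply Markov's inequality to (8), and then the triangle inequality to a concatenation of blocks. We find that every neighborhood of an admissible word contains, for each $\epsilon$, a word $a$ with

$$\|\rho_\epsilon\circ G_a-\rho_\epsilon\|\le C\epsilon,\tag{9}$$

where $C$ depends on the neighborhood. The same bound holds for $\chi\rho_\epsilon$ if $\chi\in C_c^\infty(\mathbb R\setminus Z)$. Lemma 3 gives

$$\chi\rho_\epsilon=v_\epsilon+r_\epsilon,\qquad \|v_\epsilon\|_{H^1}\le C,\qquad\|r_\epsilon\|\le C\delta.\tag{10}$$

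The $\rho_\epsilon$ are uniformly bounded and $Z$ is discrete. Hence a subsequence converges in $L^2_{\rm loc}(\mathcal C)$ to a function $\rho(I)\in L^1\cap L^\infty$, and $v_\epsilon\to\chi\rho$ in $L^2$.

We claim that $\rho\in H^1_{\rm loc}(\mathbb R)$, including at the points of $Z$. Given a point, take words $a,b$ satisfying (9) in small neighborhoods of those provided by (H2). Along a subsequence, $S_b-S_a$ converges to a trigonometric polynomial $P$ that does not vanish near the point. Moreover,

$$G_a^{-1}\circ G_b=\mathrm{id}+\epsilon X+o(\epsilon),$$

where $X$ is divergence free and has $I$-component $\mathrm{Im}(Pe^{i\theta})$. So (9) gives $|\langle\rho,X\cdot\nabla g\rangle|\le C\|g\|$ for $g\in C_c^\infty(\mathcal C)$. Take $g=\psi(I)\,\mathrm{Im}(Pe^{i\theta})/|P|^2$, with $\psi$ supported near the point. The $\theta$-average of $X\cdot\nabla g$ is $\psi'/2$. Thus $|\int\rho\psi'|\le C\|\psi\|$, which proves the claim.

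Next consider the first harmonic

$$\eta_\epsilon(I)=\frac1\epsilon\int\chi\rho_\epsilon\,e^{i\theta}\frac{d\theta}{2\pi}=\frac1\epsilon\int r_\epsilon\,e^{i\theta}\frac{d\theta}{2\pi}.$$

Let $T(I,\theta)=(I,\theta+I)$, and let $\tilde\chi\in C_c^\infty(\mathbb R\setminus Z)$ equal one on the support of $\chi$. For $\psi\in H^1(\mathbb R)$, put $g=\tilde\chi\psi e^{i\theta}/(e^{i\ell_0I}-1)$. With $a$ near $a^\circ$ as in (9),

$$\epsilon\int\eta_\epsilon\psi=\langle\chi\rho_\epsilon,\,g\circ T^{\ell_0}-g\circ G_a\rangle+\langle\chi\rho_\epsilon,\,g\circ G_a-g\rangle=O(\epsilon\|\psi\|_{H^1}).$$

So we may assume that $\eta_\epsilon$ converges weakly in $H^{-1}(\mathbb R)$ to some $\eta$.

*Step 2: the contribution of one word.* Let $u,\psi\in C_c^\infty(\mathbb R)$, with $u$ real. Assume that $u'$ and $\psi$ are supported in the interior of $\{\chi=1\}$, and put $g=\psi e^{i\theta}$. For a word $a$ of length $\ell$ define

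$$J_\epsilon(a)=\epsilon^{-2}\langle\rho_\epsilon,u\circ G_a-u\rangle,\qquad K_\epsilon(a)=\epsilon^{-1}\langle\rho_\epsilon,g\circ G_a-g\rangle .$$

**Lemma 4.** *Uniformly in $a$ and in small $\epsilon$, $|J_\epsilon(a)|\le C\ell^{3/2}\log(2\ell)$ and $|K_\epsilon(a)|\le C\ell$. For fixed $a$,*

$$J_\epsilon(a)\to\mathrm{Im}\int\eta S_au'-\frac14\int|S_a|^2\rho'u',$$

$$K_\epsilon(a)\to\int\eta\,(e^{i\ell I}-1)\psi-\frac i2\int\bar S_ae^{i\ell I}\rho'\psi .$$

*Proof.* Split $\rho_\epsilon=(1-\chi)\rho_\epsilon+r_\epsilon+v_\epsilon$. Since $\Delta$ is periodic in $I$, an integral over $\mathcal C$ is an integral over $\mathcal C_0$ of a sum over translates.

*The part $(1-\chi)\rho_\epsilon$.* It contributes only where $|\Delta|>\sigma$, for some $\sigma>0$ that depends on the supports. This requires $\ell>\sigma/\epsilon$, so the contribution vanishes for fixed $a$ and small $\epsilon$. When $\ell>\sigma/\epsilon$, Lemma 2(iv) bounds its share of $J_\epsilon$ by $C\ell^{3/2}$. Its share of $K_\epsilon$ is at most $C/\epsilon\le C\ell$.

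*The part $r_\epsilon$ in $J_\epsilon$.* If $\ell>1/\delta$, Lemma 2(ii) and (10) give the bound

$$C\epsilon^{-2}\delta\,\epsilon^{5/4}\ell=C\epsilon^{-1/4}\ell\le C\ell^{3/2}.$$

If $\ell\le1/\delta$, then Taylor's formula, the bound $\Delta^2\le\epsilon\ell|\Delta|$ and Lemma 2(ii,iii) give

$$u\circ G_a-u=\epsilon\,\mathrm{Im}(S_ae^{i\theta})u'+O_{L^2}(\epsilon^2\ell^{5/2})$$

on the support of $r_\epsilon$. The remainder contributes at most $C\delta\ell^{5/2}\le C\ell^{3/2}$, and this tends to zero for fixed $\ell$. The main term contributes $\mathrm{Im}\int\eta_\epsilon S_au'$. It is bounded by $C\|S_au'\|_{H^1}\le C\ell^{3/2}$ and has the stated limit.

*The part $v_\epsilon$ in $J_\epsilon$.* For any integrable $k$ we have $\int_{\mathcal C}\int_I^{I+\Delta}k(s)\,ds=0$. For one letter this holds because the kick has zero mean in $\theta$. For a word it follows by telescoping and area preservation. Taking $k=vu'$ gives

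$$\langle v,u\circ G_a-u\rangle=-\int_{\mathcal C}\int_I^{I+\Delta}\big(v(s)-v(I)\big)u'(s)\,ds.\tag{11}$$

Where $|\Delta|\le12/\ell$, put $h=\min(\epsilon\ell,12/\ell)$ and bound $|v(s)-v(I)|$ by $\int_{I-h}^{I+h}|v'|$. This function of $I$ has norm at most $2h\|v'\|$. By Lemma 2(i), the region contributes at most

$$Ch\|v'\|\,\epsilon\ell^{1/2}\le C\|v'\|\,\epsilon^2\ell^{3/2}.$$

Elsewhere use $|v(s)-v(I)|\le\|v'\|\,|\Delta|^{1/2}$. The sum over translates is at most $C\|v'\|\,|\Delta|^{3/2}$, and (5) gives the required bound.

For fixed $a$, the $\theta$-average of $u\circ G_a-u$ is smooth in $(\epsilon,I)$ and vanishes to second order in $\epsilon$. After division by $\epsilon^2$ it converges uniformly. Formula (11) with smooth $v$ identifies the limit as $\frac14(|S_a|^2u')'$. Since $v_\epsilon\to\chi\rho$, this gives the second term in the limit of $J_\epsilon$.

*The parts $r_\epsilon$ and $v_\epsilon$ in $K_\epsilon$.* The term $g\circ T^\ell-g$ contributes $\int\eta_\epsilon(e^{i\ell I}-1)\psi=O(\ell)$. We have $|g\circ G_a-g\circ T^\ell|\le C\min(1,\epsilon\ell^2)$. Paired with $r_\epsilon$, this term contributes at most $C\delta^{-1}\min(1,\epsilon\ell^2)\le C\ell$, and tends to zero for fixed $\ell$.

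Finally, functions of $I$ are orthogonal to $g$ and to $g\circ T^\ell$. What remains is therefore

$$\epsilon^{-1}\langle v_\epsilon,g\circ G_a\rangle=\epsilon^{-1}\langle v_\epsilon-v_\epsilon\circ G_a,\;g\circ G_a\rangle .$$

It is $O(\ell)$, since $\|v\circ G_a-v\|\le\epsilon\ell\|v'\|$. As before, its limit can be computed with smooth $v$. The $\theta$-average of $\mathrm{Im}(S_ae^{i\theta})e^{i\theta}$ is $i\bar S_a/2$, which gives the last term. ∎

*Step 3: the limit equation.* Pair (7) with $u$ and with $g$, and divide by $\epsilon^2$ and by $\epsilon$ respectively. By (H1) and Lemma 4, dominated convergence gives

$$m\int(\rho-f)u=E\lim J_\epsilon(B),\qquad 0=E\lim K_\epsilon(B).$$

The second identity reads

$$\int\eta\,(1-\gamma)\psi=-\frac i2\int E[\bar S_Be^{i\tau I}]\,\rho'\psi .$$

It extends to $\psi\in H^1$ with compact support in the interior of $\{\chi=1\}$. We may take $\psi=cu'$, because $\gamma\in C^1$ and $E\|S_Bu'\|_{H^1}\le CE\tau^{3/2}$. The first identity becomes

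$$m\int(\rho-f)u=-\frac14\int\Big(E|S_B|^2+2\,\mathrm{Re}\big(c\,E[\bar S_Be^{i\tau I}]\big)\Big)\rho'u'.$$

The integral converges absolutely, since $\big||S_a|^2\big|_2\le C\ell^{3/2}$. Expanding $E|Y_B|^2$ and using $ES_B=c(1-\gamma)$ shows that the bracket equals $2m\mathcal D$. As $\chi$ is arbitrary,

$$\int(\rho-f)u+\frac12\int\mathcal D\rho'u'=0\tag{12}$$

for every $u\in C_c^\infty(\mathbb R)$ whose derivative vanishes near $Z$.

*Step 4: crossing the resonances.* Let $j=\frac12\mathcal D\rho'$. By (12), $j'=\rho-f$ on each interval of $\mathbb R\setminus Z$. Taking $u=1$ near a point of $Z$ shows that $j$ has no jump there. Thus $j'=\rho-f\in L^1$ on the whole line, and $j$ has limits at $\pm\infty$.

These limits are zero. Otherwise $\rho'=2j/\mathcal D$ would make $\rho$ unbounded, because $1/\mathcal D$ is periodic and positive almost everywhere. Hence $\int\rho=1$ and

$$\frac12\int\mathcal D\rho'^2=\int j\rho'=\int(f-\rho)\rho<\infty .$$

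By Lemma 1, $\rho$ is in the domain of the form. An integration by parts now gives (12) for every $u$ in that domain. Therefore $\rho=(1-A)^{-1}f$.

The limit is unique, so the whole family $\rho_\epsilon$ converges. No mass is lost, so the convergence holds in $L^1$, and by boundedness in $L^2$. The identity $\int\rho=1$ also shows that $e^{LA}$ conserves mass.

*Step 5: fixed times.* By (6) and dominated convergence, $H_\epsilon\to\rho$ in $L^2(\pi\otimes dI\,d\theta)$. Moreover,

$$\epsilon^{-2}(\mathcal P-1)H_\epsilon=H_\epsilon-f\to\rho-f=A\rho .$$

The functions $\rho$ obtained in this way span a core of $A$.

We use the Trotter–Kato theorem in the form of Ref. [16], Ch. 1, Theorem 6.5. Let $\mathcal P_\epsilon$ be contractions, and let $A$ generate a contraction semigroup on a closed subspace. Suppose that each $\rho$ in a core is a limit of vectors $H_\epsilon$ with $\epsilon^{-2}(\mathcal P_\epsilon-1)H_\epsilon\to A\rho$. Then $\mathcal P_\epsilon^{\lfloor L/\epsilon^2\rfloor}\to e^{LA}$ strongly on the subspace, uniformly for bounded $L$.

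This gives convergence in $L^2$. Conservation of mass upgrades it to $L^1$, and by density it holds for all $f\in L^1(\mathbb R)$. Alternating powers of $\mathcal P$ with multiplications by bounded functions of $I$ gives the finite-dimensional distributions. This proves (a).

For (b), let $R(I,\theta)=(I,I-\theta)$ and $a^*=(\bar a_{\ell-1},\dots,\bar a_0)$. A direct computation gives $RG_aR=G_{a^*}^{-1}$. The reversed noise, with block $B^*$, satisfies (H1) and (H2), because $S_{a^*}=e^{i(\ell-1)I}\bar S_a$. By (3) it has the same $\mathcal D$.

Applying (a) to the reversed noise shows that $E[u(I_{\lfloor L/\epsilon^2\rfloor})\mid I_0,\theta_0]\to e^{LA}u$ in $L^1(\mathcal C)$ for $u\in C_c(\mathbb R)$. These functions are uniformly bounded, so we may integrate them against any initial density. Since $e^{LA}$ is symmetric, (b) follows. ∎

## VI. Strongly sticky layer

**Theorem 2.** *Let $\tau$ have any law with finite mean and $\sup_n n^{3/2}P(\tau\ge n)=\infty$. Let*

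$$B_k=\exp i\Big(\phi-k\omega-\frac{k(k+1)}{2\tau}\Big),\qquad0\le k<\tau,$$

*where $\phi,\omega$ are uniform on $\mathbb T$ and $\phi,\omega,\tau$ are independent. This noise has the same mean and covariances as a sequence of independent uniform phases. It satisfies (H2), and $\mathcal D\equiv1/2$. Nevertheless, along a sequence $\epsilon\to0$,*

$$\int_0^{L_0}P\big(|I_{\lfloor L/\epsilon^2\rfloor}|\le M\big)\,dL\to0$$

*for all $L_0,M>0$ and every absolutely continuous initial law.*

The mechanism is capture by a wave of drifting frequency, as in the phase stability of a synchrotron [17].

*Proof.* Averaging over $\phi$ and $\omega$ gives $Ez_n=Ez_nz_k=0$ and $Ez_n\bar z_k=\delta_{nk}$. Hence $\mathcal D=1/2$. For (H2), choose $\omega$ with $S_a(I)\neq0$ and compare $a$ with $-a$.

Let $w_n=P(n\le\tau<2n)$. The sequence $n^{3/2}w_n$ is unbounded, since otherwise a dyadic sum would bound $n^{3/2}P(\tau\ge n)$. Take $n\to\infty$ with $n^{3/2}w_n\to\infty$, and set $\epsilon=2/n$. By (8) there is $\ell\in[n,2n)$ with

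$$E\big[\|\rho_\epsilon\circ G_B-\rho_\epsilon\|^2\,\big|\,\tau=\ell\big]\le C\epsilon^2/w_n=o(\delta).\tag{13}$$

We condition on $\tau=\ell$ from now on. In the variables

$$x_k=\theta_k+\phi-k\omega-\frac{k(k+1)}{2\ell},\qquad \delta p_k=I_k-\omega-\frac k\ell,$$

the motion during the block is autonomous:

$$p_{k+1}=p_k-\delta U'(x_k),\qquad x_{k+1}=x_k+\delta p_{k+1},\qquad U(x)=\cos x+\frac{x}{\epsilon\ell}.$$

Since $1/(\epsilon\ell)\in(1/4,1/2]$, the potential $U$ has a uniformly non-degenerate local minimum $x_*$. By Taylor's formula, the quantity $p^2/2+U(x)-\delta pU'(x)/2$ changes by $O(\delta^3)$ per step on bounded sets. The block has fewer than $4/\delta^2$ steps, so the total change is $O(\delta)$. Therefore orbits that start in a small disc of fixed radius about $(x_*,0)$ remain bounded during the block. For these orbits

$$\Delta=1+\delta(p_\ell-p_0)=1+O(\delta).$$

The autonomous map acts on $(x,\delta p)\in\mathbb T^2$ and preserves area. Let $\mathcal E$ be the event that $(x_0,\delta p_0)$ lies in the image of the disc in $\mathbb T^2$. For a fixed initial point $(I_0,\theta_0)$, the pair $(x_0,\delta p_0)$ is uniform on $\mathbb T^2$. For a fixed final point, $(x_\ell,\delta p_\ell)$ is uniform, and hence so is $(x_0,\delta p_0)$. In both cases $\mathcal E$ has the same probability $\kappa\asymp\delta$. Thus, for $u\in C_c^\infty(\mathbb R)$,

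$$E\int_{\mathcal C}1_{\mathcal E}\,(\rho_\epsilon\circ G_B-\rho_\epsilon)\;u\circ G_B=\kappa\,\langle\rho_\epsilon,u-u(\cdot+1)\rangle+O(\kappa\delta).$$

By the Cauchy–Schwarz inequality and (13), the left side is $o(\delta^{1/2})\,\kappa^{1/2}\|u\|=o(\kappa)$.

So every weak $L^2$ limit of the $\theta$-average of $\rho_\epsilon$ has period one, and must be zero. By (6),

$$(1-q)\sum_nq^nE\,u(I_n)=\int\langle H_\epsilon(y,\cdot),u\rangle\,d\pi(y)\to0 .$$

Take $u\ge1_{[-M,M]}$, and note that $q^n\ge e^{-L_0}$ for $n\le L_0/\epsilon^2$. This proves the assertion for the initial density $f$. Up to an arbitrarily small $L^1$ error, any initial density is bounded by a multiple of such an $f$. ∎

## VII. Conclusion

For a rotator driven by a regenerative noise with $P(\tau>n)\asymp n^{-\beta}$, the F-P description has its threshold at $\beta=3/2$. Above it, the spectral coefficient and the time $L=\epsilon^2n$ are asymptotically exact for every non-degenerate noise. This range contains the value $\beta\approx1.57$ reported for area-preserving maps.

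Below the threshold, two noises with the same autocorrelation function can behave differently. Independent phases give Brownian motion, while the noise of Theorem 2 removes the action from every bounded interval. No method based only on that function can be valid there for all noises.

A logarithmic gap remains between (H1) and the hypothesis of Theorem 2, and we have no rate of convergence. The extension to the SM itself, and to the back coupling, remains open.

## Appendix A: The diffusion coefficient

We prove Lemma 1. For any word put $Y_a=S_a+c(e^{i|a|I}-1)$. Then $Y_{ab}=Y_a+e^{i|a|I}Y_b$ and $EY_B=0$.

Let $t_1<t_2<\dots$ be the non-negative renewal times, and let $B^{(j)}$ be the block starting at $t_j$. Let $k$ be the number of $t_j$ below $N$, so that $Ek=N/m$. Then

$$\sum_{t_1\le n<t_{k+1}}z_ne^{inI}=\sum_{j\le k}e^{it_jI}Y_{B^{(j)}}+c\,(e^{it_1I}-e^{it_{k+1}I}).$$

The terms of the sum on the right are orthogonal, so its second moment is $(N/m)E|Y_B|^2=2N\mathcal D$.

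The left side differs from the sum over $[0,N)$ by a set of terms whose expected number is at most

$$E\min(t_1,N)+\frac1m\sum_{j=1}^NE[\tau;\tau\ge j]=o(N).$$

By Parseval's identity, (3) holds in $L^1$ on compact sets that avoid $\{\gamma=1\}$. The right side of (3) is half a Fejér mean of the spectral measure, so it also converges almost everywhere.

For the lower bound, fix a point and take $a,b$ from (H2), made of blocks $b_1,\dots,b_s$ altogether. If each $b_i$ is replaced by any $b_i'$ in a small neighborhood $V_i$, the resulting words satisfy $|S_{a'}-S_{b'}|\ge\sigma>0$ near the point. Their lengths are equal, so

$$\sigma\le|Y_{a'}-Y_{b'}|\le\sum_i|Y_{b_i'}|.$$

Averaging over the $V_i$ gives $\sigma\le E|Y_B|\sum_iP(B\in V_i)^{-1}$. Periodicity and compactness finish the proof. ∎

## Appendix B: Displacement during one word

We prove Lemma 2. Let $(I,\theta)$ be the initial point, and let $S_k$ be the sum of the first $k$ terms of $S_a(I)$. Put $d_k=|I_k-I|$ and $e_k=\exp i(\theta_k-\theta-kI)$, so that $|e_k-e_{k-1}|\le d_k$. Summation by parts gives

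$$I_k-I=\epsilon\,\mathrm{Im}\Big\{e^{i\theta}\Big[S_ke_{k-1}-\sum_{0<j<k}S_j(e_j-e_{j-1})\Big]\Big\}.\tag{B1}$$

The bounds $d_j\le\epsilon\ell$, $|e_{\ell-1}-1|\le\epsilon\ell^2$ and $|S_j|_2^2\le2\pi\ell$ give (iii).

Define

$$W_a(I)=\epsilon\Big(|S_\ell|^2+\frac1\ell\sum_{j\le\ell}|S_j|^2\Big)^{1/2},\qquad |W_a|_2^2\le4\pi\epsilon^2\ell .$$

By (B1), $d_k\le\epsilon|S_k|+\epsilon\sum_{j<k}|S_j|d_j$. Since $\epsilon\sum_j|S_j|\le\ell W_a$, the discrete Gronwall inequality gives $d_\ell\le W_a+\ell W_a^2e^{\ell W_a}$. Hence

$$\ell W_a\le1\quad\Longrightarrow\quad|\Delta|\le4W_a\le4/\ell.\tag{B2}$$

It follows that $\min(|\Delta|,1/\ell)\le4W_a$ everywhere, which is (i).

If $\ell\le1/\delta$, then $|\Delta|\le1/\ell$, and (ii) follows from (i). A longer word can be cut into at most $3\ell\delta$ pieces of length at most $1/\delta$. Each contributes $C\epsilon^{3/4}$ to $|\Delta|_2$, by area preservation. This proves (ii).

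For (iv) we use a stopping argument of Calderón–Zygmund type. Appending zeros does not change $\Delta$, so assume that $\ell$ is a power of two. Call a dyadic time interval of length $t$ *bad* for an orbit if $tW>1$, where $W$ is computed for the corresponding subword, at the action with which the orbit enters the interval. Intervals of length one are never bad.

Let $N_t$ be the number of bad intervals of length $t$. Chebyshev's inequality and area preservation give

$$N_t\le\ell/t,\qquad\int_{\mathcal C_0}N_t\le4\pi\epsilon^2\ell t^2 .$$

The maximal good intervals partition $[0,\ell)$. Each is the whole interval or half of a bad one. By (B2),

$$|\Delta|\le\frac4\ell+16\sum_t\frac{N_t}t,$$

where $t$ runs over powers of two.

Put $t_0=8(\ell/h)^{1/2}$. The first term is at most $h/3$, and so is the contribution of $t\ge t_0$. The contribution of $t<t_0$ has integral at most $C\epsilon^2\ell t_0$. By Markov's inequality it exceeds $h/3$ on a set of measure at most $C\epsilon^2\ell^{3/2}h^{-3/2}$. ∎

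## Appendix C: Almost invariant functions

We prove Lemma 3. The idea that two transverse shears leave no invariant measure on directions comes from the proof of relative property (T) [18]. Ref. [19] uses microlocal analysis to obtain spectral gaps for fixed random diffeomorphisms. Here we need a bound with the correct scaling as the maps become integrable.

Choose closed neighborhoods of $a^\circ,b^\circ$ on which $P=S_b-S_a$ stays away from zero on $\mathcal K$. Note that $|P|\le2\ell_0$. Put

$$\Gamma_1=G_a^{\lfloor1/(\ell_0\delta)\rfloor},\qquad\Gamma_2=(G_a^{-1}\circ G_b)^{\lfloor1/(2\ell_0\delta)\rfloor}.$$

Let $Q_j=[j\delta,(j+2)\delta]\times\mathbb T$, let $m_j$ be the mean of $w$ on $Q_j$, and define

$$o_j=\int_{Q_j}|w-m_j|^2,\qquad s_j=\sum_{i=1,2}\int_{Q_j}|w\circ\Gamma_i-w|^2 .$$

It suffices to prove that, for small $\epsilon$,

$$\sum_jo_j\le C\sum_js_j.\tag{C1}$$

Indeed, let $\Theta=\|w\circ G_a-w\|+\|w\circ G_b-w\|$. Telescoping gives $\sum s_j\le C\Theta^2/\epsilon$. Consecutive cells overlap, so $\delta|m_{j+1}-m_j|^2\le2(o_j+o_{j+1})$. The piecewise linear function with $v(j\delta)=m_j$ then satisfies

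$$\delta^2\|v'\|^2+\|w-v\|^2\le C\sum_j o_j\le C\Theta^2/\epsilon,$$

which is the assertion.

Suppose that (C1) fails. Then there is a sequence with $\epsilon\to0$, convergent words $a,b$, and $\sum o_j>M\sum s_j$, where $M\to\infty$. Some index $k$ satisfies

$$\sum_j2^{-|j-k|}(o_j+Ms_j)<6\,o_k,$$

as one sees by summing both sides over $k$. Since $o_k>0$, we may assume $k\delta\to I_*\in\mathcal K$.

Introduce $p=I/\delta-k$ and $h_\epsilon(p,\theta)=(\delta/o_k)^{1/2}(w-m_k)$. On $[0,2]\times\mathbb T$, the function $h_\epsilon$ has mean zero and norm one. The sequence is bounded in $L^2_{\rm loc}$, and $h_\epsilon\circ\Gamma_i-h_\epsilon\to0$ in $L^2_{\rm loc}$.

We next find the limits of the rescaled maps. With remainders bounded together with all their derivatives,

$$G_a=\big(I+\epsilon\,\mathrm{Im}(S_ae^{i\theta})+O(\epsilon^2),\ \theta+\ell_0I+O(\epsilon)\big),$$

$$G_a^{-1}\circ G_b=\big(I+\epsilon\,\mathrm{Im}(Pe^{i\theta})+O(\epsilon^2),\ \theta+O(\epsilon)\big).$$

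In the variables $(p,\theta)$, the second map is $\mathrm{id}+\delta\,\mathrm{Im}(P(k\delta)e^{i\theta})\,\partial_p+O(\delta^2)$.

For the first map, replace $I$ near $I_*$ by $I+\epsilon\,\mathrm{Im}\big(S_ae^{i\theta}/(1-e^{i\ell_0I})\big)$. This changes $p$ by $O(\delta)$, and the new action varies by $O(\epsilon^2)$ per step. In a frame that rotates by $\ell_0k\delta$ per step, the map is then $\mathrm{id}+\delta\ell_0p\,\partial_\theta+O(\delta^2)$.

Euler's scheme converges together with all its derivatives. So, along a subsequence, $\Gamma_1$ and $\Gamma_2$ converge in $C^\infty_{\rm loc}$ to

$$\Lambda_1(p,\theta)=(p,\ \theta+p+\alpha_1),\qquad\Lambda_2(p,\theta)=\big(p+\kappa\sin(\theta+\alpha_2),\ \theta\big),$$

with constants $\alpha_1,\alpha_2$ and $0<\kappa\le1$.

Any weak limit of $h_\epsilon$ is invariant under both maps. Invariance under $\Lambda_1$ makes it independent of $\theta$, and invariance under $\Lambda_2$ then makes it constant. Its mean on $[0,2]\times\mathbb T$ vanishes, so it is zero.

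We now use the existence theorem for microlocal defect measures [20]. If a sequence tends weakly to zero in $L^2_{\rm loc}$, then along a subsequence

$$\int(\mathcal Ah_\epsilon)\,\bar h_\epsilon\to\int\sigma_{\mathcal A}\,d\mu$$

for every compactly supported classical pseudodifferential operator $\mathcal A$ of order zero, with principal symbol $\sigma_{\mathcal A}$. Here $\mu$ is a positive Radon measure on the cosphere bundle. The normalization of $h_\epsilon$ gives $\mu\neq0$.

Conjugating $\mathcal A$ by a diffeomorphism transports its principal symbol by the cotangent lift ([21], Theorem 18.1.17). The amplitude in this change-of-variables formula depends continuously on the diffeomorphism in $C^\infty$. Hence the conjugates of $\mathcal A$ by $\Gamma_i$ converge in operator norm to its conjugate by $\Lambda_i$. Since $h_\epsilon\circ\Gamma_i-h_\epsilon\to0$, the measure $\mu$ is invariant under the lifts of $\Lambda_1$ and $\Lambda_2$.

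Write covectors as $\xi_p\,dp+\xi_\theta\,d\theta$. We obtain a contradiction in four steps.

1. The lift of $\Lambda_1$ shifts $\xi_p/\xi_\theta$ by one unit. It preserves each strip $|p|\le N$, on which $\mu$ is finite. By Poincaré recurrence, $\mu$ is carried by $\xi_\theta=0$.
2. The lift of $\Lambda_2$ changes $\xi_\theta$ by $-\kappa\cos(\theta+\alpha_2)\,\xi_p$. So $\mu$ is carried by $\cos(\theta+\alpha_2)=0$.
3. Invariance under $\Lambda_1$ now forces $p+\alpha_1\in\pi\mathbb Z$ on the support of $\mu$.
4. On this support $\Lambda_2$ shifts $p$ by $\pm\kappa\notin\pi\mathbb Z$. Hence $\mu=0$.

This contradicts $\mu\ne0$ and proves (C1). ∎

## References

[1] B. V. Chirikov, Phys. Rep. **52**, 263 (1979).

[2] M. F. Mestre, A. Bazzani, P. M. Cincotta and C. M. Giordano, *Stochastic approach to diffusion inside the chaotic layer of a resonance*, arXiv:1311.2635.

[3] R. Z. Khasminskii, Theory Probab. Appl. **11**, 390 (1966).

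[4] R. Cogburn and J. A. Ellison, Commun. Math. Phys. **149**, 97 (1992).

[5] A. Bazzani and L. Beccaceci, J. Phys. A **31**, 5843 (1998).

[6] J. D. Meiss and E. Ott, Phys. Rev. Lett. **55**, 2741 (1985).

[7] G. Cristadoro and R. Ketzmerick, arXiv:0801.2756; O. Alus, S. Fishman and J. D. Meiss, arXiv:1706.02519.

[8] O. Castejón and V. Kaloshin, arXiv:1501.03319.

[9] O. Castejón, M. Guardia and V. Kaloshin, arXiv:1705.09571.

[10] C. Bardos and N. Besse, arXiv:2110.05914.

[11] A. Korepanov, Z. Kosloff and I. Melbourne, arXiv:2006.11422; I. Chevyrev, P. K. Friz, A. Korepanov, I. Melbourne and H. Zhang, arXiv:1903.10418.

[12] I. Chevyrev, P. K. Friz, A. Korepanov and I. Melbourne, arXiv:1907.04825.

[13] M. Bianucci and R. Mannella, arXiv:2611.23092.

[14] M. Peligrad and W. B. Wu, Ann. Probab. **38**, 2009 (2010).

[15] C. Gomez, G. Iyer, H. Le and A. Novikov, arXiv:2107.07363.

[16] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986).

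[17] E. M. McMillan, Phys. Rev. **68**, 143 (1945).

[18] M. Burger, J. Reine Angew. Math. **413**, 36 (1991).

[19] J. DeWitt and D. Dolgopyat, arXiv:2503.06855.

[20] P. Gérard, Comm. Partial Differential Equations **16**, 1761 (1991); L. Tartar, Proc. Roy. Soc. Edinburgh A **115**, 193 (1990).

[21] L. Hörmander, *The Analysis of Linear Partial Differential Operators III* (Springer, 1985).
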